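\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\lin}{lin}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Face numbers of levels in arrangements\\ by deletion and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

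\begin{abstract}
The $f$-matrix of a configuration of $n$ vectors in general position in
$\R^r$ counts the faces of the dual arrangement of hemispheres by dimension
and level. Streltsova and Wagner determined the affine span of these
matrices, both for all configurations and for pointed ones.

We give a short proof of both theorems that uses neither continuous motion
nor mutations. After a linear change of variables, the differences of face
polynomials span a space with a basis of monomials. Deletion and contraction
account inductively for every monomial but one, and the coefficient of that
one is the number of cells of even level minus the number of cells of odd
level. Exchanging two variables gives the corresponding theorem for Radon
partitions.
\end{abstract}

\section{Introduction}

A simple polytope is the $0$-level of a simple arrangement, and the linear
relations among its face numbers are generated by the Dehn--Sommerville
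relations \cite[Ch.~9]{Gr}. Relations for higher levels were found by
Mulmuley~\cite{Mu}, by Linhart, Yang, and Philipp~\cite{LYP}, and by
Andrzejak and Welzl~\cite{AW}, who asked for a complete list. Streltsova and
Wagner~\cite{SW,SW2} answered this question. We reprove their answer by an
induction on the number of vectors. Apart from elementary convexity, the
proof needs only the Euler--Poincar\'e relation for polytopes.

\subsection{Levels in Arrangements and the $g$-Matrix}

Let $n\geq r=d+1\geq 1$. We write $\cV_{n,r}$ for the set of configurations
$V=[v_1|\dots|v_n]\in\R^{r\times n}$ in \emph{general position}, i.e., with
all $r\times r$ minors non-zero. The hemispheres
$\{u\in S^d\colon\langle v_i,u\rangle>0\}$ cut the sphere $S^d$ into faces,
which we identify with their \emph{signatures}, the elements of
\[
\cF(V):=\{(\sgn\langle v_1,u\rangle,\dots,\sgn\langle v_n,u\rangle)
\colon u\in\R^r\setminus\{0\}\}.
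\]
Let $F_+$, $F_-$, and $F_0$ be the sets of positions at which a sign vector
$F$ is positive, negative, and zero. A face $F$ has dimension $d-|F_0|$ and
\emph{level} $|F_-|$; it is a \emph{cell} if $F_0=\emptyset$. The set
$\cV^0_{n,r}$ of \emph{pointed} configurations consists of those $V$ with
$(+1,\dots,+1)\in\cF(V)$. They correspond to point sets in $\R^d$.

\begin{definition}[$f$-matrix]
The \emph{$f$-matrix} $f(V)=[f_{s,t}(V)]$ is the coefficient matrix of
\[
f_V(x,y)=\sum_{s,t}f_{s,t}(V)\,x^sy^t:=\sum_{F\in\cF(V)}x^{|F_0|}y^{|F_-|}.
\]
\end{definition}

We identify polynomials in $x,y$ with their coefficient matrices. For a real
matrix $g=[g_{j,k}]$, $0\leq j\leq r$, $0\leq k\leq n-r$, put
\[
T(g):=\sum_{j,k}g_{j,k}\,(x+y)^j(1+x)^{r-j}y^k ,
\]
and call $g$ \emph{skew} if
$g_{j,k}=-g_{r-j,k}=-g_{j,n-r-k}=g_{r-j,n-r-k}$ for all $j,k$.

\begin{definition}[$g$-matrix]
For $V,W\in\cV_{n,r}$, the \emph{$g$-matrix} $g(V\to W)$ is the unique
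solution $g$ of the equation $T(g)=f(W)-f(V)$.
\end{definition}

We will prove both existence and uniqueness. In \cite{SW}, the solution is
constructed by counting mutations along a motion from $V$ to $W$, and it is
noted there that the algebraic characterization can serve as the definition.
The theorems of Streltsova and Wagner read as follows.

\begin{theorem}\label{thm:main}
The map $T$ is injective, and $g(V\to W)$ exists for all $V,W\in\cV_{n,r}$.
The space $\fG_{n,r}:=\lin\{g(V\to W)\colon V,W\in\cV_{n,r}\}$ is the space
of all skew matrices. For every $V_0\in\cV_{n,r}$,
\[
\fF_{n,r}:=\aff\{f(V)\colon V\in\cV_{n,r}\}=f(V_0)+T(\fG_{n,r}),
\]
and $\dim\fF_{n,r}=\dim\fG_{n,r}=\floor{\frac{r+1}{2}}\floor{\frac{n-r+1}{2}}$.
\end{theorem}

\begin{theorem}\label{thm:pointed}
The space $\fG^0_{n,r}:=\lin\{g(V\to W)\colon V,W\in\cV^0_{n,r}\}$ is the
space of all skew matrices with $g_{0,k}=0$ for all $k$. For every
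$V_0\in\cV^0_{n,r}$,
\[
\fF^0_{n,r}:=\aff\{f(V)\colon V\in\cV^0_{n,r}\}=f(V_0)+T(\fG^0_{n,r}),
\]
and
$\dim\fF^0_{n,r}=\dim\fG^0_{n,r}=\floor{\frac{r-1}{2}}\floor{\frac{n-r+1}{2}}$.
\end{theorem}

Our proof rests on a choice of variables. Give the entries $+1$, $-1$, and
$0$ the \emph{weights} $a+c$, $a-c$, and $b-a$, and let the weight of a sign
vector be the product of the weights of its entries. The total weight
\[
p_V(a,b,c):=\sum_{F\in\cF(V)}(a+c)^{|F_+|}(a-c)^{|F_-|}(b-a)^{|F_0|}
\]
is a form of degree $n$ that carries the same information as $f_V$. Let
\[
\fD_{n,r}:=\lin\{p_W-p_V\colon V,W\in\cV_{n,r}\},\qquad
\fD^0_{n,r}:=\lin\{p_W-p_V\colon V,W\in\cV^0_{n,r}\}.
\]

\begin{definition}[Admissible Monomials]\label{def:adm}
A monomial $a^ib^jc^{n-i-j}$ is \emph{$(n,r)$-admissible} if $r-j$ and
$n-r-i$ are both positive and odd. Let $\fM_{n,r}$ be the span of these
monomials, and let $\fM^0_{n,r}:=\{q\in\fM_{n,r}\colon q(a,c,c)=0\}$.
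\end{definition}

Theorems~\ref{thm:main} and~\ref{thm:pointed} follow by a change of basis
from the next statement.

\begin{theorem}\label{thm:monomials}
$\fD_{n,r}=\fM_{n,r}$ and $\fD^0_{n,r}=\fM^0_{n,r}$.
\end{theorem}

For example, three vectors in $\R^2$ have $p_V=6a^2b+2bc^2$ if they are
pointed and $p_V=6a^2b-6bc^2$ otherwise, and $bc^2$ is the only
$(3,2)$-admissible monomial.

\begin{remark}
The proof in \cite{SW} bounds the spans from above by following a generic
motion through its mutations. For the lower bound, it computes the
$g$-matrix from a coneighborly to a neighborly configuration by a double
induction, and extracts a basis from a motion between the two. The pointed
case requires another, specially constructed motion. None of these steps is
needed here. Both bounds come from the way a hyperplane cuts a convex set
(Lemma~\ref{lem:dc}) and from one signed count of cells
(Lemma~\ref{lem:parity}), and the same induction covers pointed
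configurations.
\end{remark}

\begin{remark}
The closest work before \cite{SW} is due to Lawrence~\cite{La}. In a study
of mutations, he determined the affine spans of the total polynomials and
Radon catalogs of uniform oriented matroids. We take this description from
his abstract, and claim no novelty for the individual identities below.
Lemma~\ref{lem:parity} is also essentially Lawrence's (\cite{La2}, restated
in \cite{KL}); we include a proof. The identities \eqref{eq:derivatives} are
counterparts of the contraction and deletion formulas for $g$-matrices in
\cite{SW}. Splitting faces by one hyperplane is the classical way to count
cells, and averaging over the signs of the vectors goes back to
Wendel~\cite{We}. What we add is the monomial description and the induction
built on it, in particular the lifting argument of Lemma~\ref{lem:lift}.
\end{remark}

\subsection{Dependency Patterns and Radon Partitions}

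Let $\cF^*(V)$ be the set of sign vectors of the non-zero $\lambda\in\R^n$
with $\sum_i\lambda_iv_i=0$. For pointed $V$, these \emph{dependency
patterns} are the Radon partitions of the corresponding point set. The
$f^*$-matrix lists the coefficients of
$f^*_V(x,y):=\sum_{F\in\cF^*(V)}x^{|F_0|}y^{|F_-|}$. Put
\[
S(g):=-\sum_{j,k}g_{j,k}\,(x+y)^k(1+x)^{n-r-k}y^j .
\]
We also recover the following companion result of \cite{SW}.

\begin{theorem}\label{thm:dual}
The map $S$ is injective, and $f^*_W-f^*_V=S(g(V\to W))$ for all
$V,W\in\cV_{n,r}$. Hence, for every $V_0\in\cV^0_{n,r}$,
\[
\aff\{f^*_V\colon V\in\cV^0_{n,r}\}=f^*_{V_0}+S(\fG^0_{n,r}),
\]
and this space has dimension $\dim\fG^0_{n,r}$. The same holds with all
superscripts $0$ omitted.
\end{theorem}

Section~\ref{sec:faces} contains the two lemmas on faces.
Section~\ref{sec:induction} proves Theorem~\ref{thm:monomials}, and
Section~\ref{sec:g} deduces Theorems~\ref{thm:main}, \ref{thm:pointed},
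and~\ref{thm:dual}.

\section{Deletions, Contractions, and the Signed Count of Cells}
\label{sec:faces}

For sign vectors, $F\leq G$ means that $G$ agrees with $F$ wherever $F$ is
non-zero. We use three elementary facts about $V\in\cV_{n,r}$.
\begin{itemize}
\item[(A)] Since $V$ spans $\R^r$, the closure of a face $G$ is a spherical
polytope. Its non-empty faces are the $F\in\cF(V)$ with $F\leq G$.
\item[(B)] If $F\in\cF(V)$ and $F\leq G$, then $G\in\cF(V)$. Indeed, the
vectors $v_i$, $i\in F_0$, are independent, so a small displacement of a
point of $F$ produces any prescribed signs on $F_0$.
\item[(C)] $\cF(V)$ is unchanged by invertible linear maps, by positive
rescaling of the $v_i$, and by small perturbations. For the last claim, note
that by (A) and (B) the signatures of the vertices determine $\cF(V)$, and
these are read off from the signs of the $r\times r$ minors.
\end{itemize}
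It is convenient to allow $r=0$. Then $\cV_{n,0}$ consists of the matrix
with no rows, for which $\cF=\emptyset$ and $p=0$, and
$\cV^0_{n,0}=\emptyset$.

For $0<r<n$, the \emph{deletion} $V\setminus v_i\in\cV_{n-1,r}$ is obtained
by omitting $v_i$. Projecting it orthogonally onto $v_i^\perp$ gives the
\emph{contraction} $V/v_i\in\cV_{n-1,r-1}$. Let $V^{(i)}$ be the
configuration $V$ with $v_i$ replaced by $-v_i$.

\begin{lemma}[Deletion and Contraction]\label{lem:dc}
Let $0<r<n$ and $V\in\cV_{n,r}$. Then
\begin{gather}
\tfrac12\,(p_V+p_{V^{(i)}})=a\,p_{V\setminus v_i}+b\,p_{V/v_i}
\qquad(1\leq i\leq n),\label{eq:average}\\
\partial_a\,p_V=\sum_{i=1}^n p_{V\setminus v_i},\qquad
\partial_b\,p_V=\sum_{i=1}^n p_{V/v_i}.\label{eq:derivatives}
\end{gather}
\end{lemma}

\begin{proof}
Fix $i$. The vectors $u$ that give a fixed face of $V\setminus v_i$ form a
relatively open convex cone. By general position, $\langle v_i,\cdot\rangle$
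does not vanish identically on this cone. So it is positive throughout, or
negative throughout, or takes all three signs. Let $q_+$, $q_-$, and $q_0$
be the total weights of the faces of these three kinds. Then
\[
p_{V\setminus v_i}=q_++q_-+q_0,\qquad p_{V/v_i}=q_0,
\]
and sorting the faces of $V$ by their $i$th entry gives
\begin{equation}\label{eq:split}
p_V=(a+c)(q_++q_0)+(a-c)(q_-+q_0)+(b-a)\,q_0 .
\end{equation}
This equals $a\,p_{V\setminus v_i}+b\,p_{V/v_i}+c\,(q_+-q_-)$. Negating
$v_i$ exchanges $q_+$ and $q_-$, which proves \eqref{eq:average}.

By the product rule, a partial derivative of $p_V$ is a sum of $n$ terms,
where the $i$th term differentiates only the weight of the $i$th entry.
By \eqref{eq:split}, that term is
$(q_++q_0)+(q_-+q_0)-q_0=p_{V\setminus v_i}$ for $\partial_a$, and
$q_0=p_{V/v_i}$ for $\partial_b$.
\end{proof}

The two derivatives determine all coefficients of $p_V$ except that of
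$c^n$. With $\pi(F):=\prod_iF_i$, this coefficient is
\[
\sigma(V):=p_V(0,0,1)=\sum_{F\in\cF(V)}\pi(F),
\]
the number of cells of even level minus the number of cells of odd level.
Its absolute value is Lawrence's \emph{odd-even invariant}.

\begin{lemma}[Signed Count of Cells]\label{lem:parity}
Let $0<r<n$.
\begin{enumerate}
\item If $n$ is odd or $r$ is even, then $\sigma(V)=0$ for all
$V\in\cV_{n,r}$.
\item If $n$ is even and $r$ is odd, then $\sigma(V)\neq\sigma(W)$ for some
$V,W\in\cV_{n,r}$. For $r>1$, both can be chosen pointed.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The symmetry $F\mapsto-F$ gives $\sigma(V)=(-1)^n\sigma(V)$. Next, by (A)
and the Euler--Poincar\'e relation \cite[Ch.~8]{Gr}, every cell $G$
satisfies $\sum_{F\in\cF(V),\,F\leq G}(-1)^{d-|F_0|}=1$. Multiplying by
$\pi(G)$ and summing over the cells, we get
\[
\sigma(V)=\sum_{F\in\cF(V)}(-1)^{d-|F_0|}\sum_{\text{cells }G\geq F}\pi(G).
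\]
By (B), the inner sum runs over all ways of replacing the zeros of $F$ by
$\pm1$, so it vanishes unless $F$ is a cell. Thus
$\sigma(V)=(-1)^d\sigma(V)$.

2. Take the cyclic configuration $v_i=(1,i,\dots,i^d)$. Its faces are the
sign sequences at $1,\dots,n$ of non-zero polynomials of degree at most $d$.
So its cells are the $F\in\{\pm1\}^n$ for which
$C=\{i<n\colon F_i\neq F_{i+1}\}$ has at most $d$ elements. Each such set
$C$ comes from two cells, and since $n$ is even, both have
$\pi(F)=\prod_{i\in C}(-1)^i$. Hence $\sigma(V)/2$ is the sum of the
coefficients of $1,z,\dots,z^d$ in
\[
\prod_{i=1}^{n-1}\bigl(1+(-1)^iz\bigr)=(1-z)(1-z^2)^{n/2-1}.
\]
This sum telescopes to $(-1)^{d/2}\binom{n/2-1}{d/2}$, which is non-zero
because $d\leq n-2$. For $W:=V^{(n)}$ we have $\sigma(W)=-\sigma(V)$.
Finally, $V$ is pointed, and if $d\geq1$ then $(+1,\dots,+1,-1)\in\cF(V)$,
so $W$ is pointed too.
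\end{proof}

\section{The Spaces $\fD_{n,r}$ and $\fD^0_{n,r}$ Spanned by Differences}
\label{sec:induction}

The following recursion is immediate from Definition~\ref{def:adm}.

\begin{observation}\label{obs:adm}
Let $0<r<n$, and let $\mu$ be a monomial of degree $n-1$. Then
\begin{enumerate}
\item $a\mu$ is $(n,r)$-admissible iff $\mu$ is $(n-1,r)$-admissible;
\item $b\mu$ is $(n,r)$-admissible iff $\mu$ is $(n-1,r-1)$-admissible;
\item $c^n$ is $(n,r)$-admissible iff $n$ is even and $r$ is odd.
\end{enumerate}
\end{observation}

The identities \eqref{eq:derivatives} lead from $n$ vectors down to $n-1$
vectors. The identity \eqref{eq:average} leads back up.

\begin{lemma}[Lifting]\label{lem:lift}
For $0<r<n$,
\[
a\,\fD_{n-1,r}+b\,\fD_{n-1,r-1}\subseteq\fD_{n,r}
\qquad\text{and}\qquad
a\,\fD^0_{n-1,r}+b\,\fD^0_{n-1,r-1}\subseteq\fD^0_{n,r}.
\]
\end{lemma}

\begin{proof}
Call $U\in\cV_{n-1,r}$ a \emph{lift} of $X\in\cV_{n-1,r-1}$ if $X$ arises
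from $U$ by removing a row, say the $m$th. Let $e_m$ be the $m$th unit
vector. The configurations $[U|e_m]$ and $[U|{-e_m}]$ are in general
position, since their maximal minors are, up to sign, those of $U$ and $X$.
By \eqref{eq:average}, the average of their polynomials is $a\,p_U+b\,p_X$.
So if $U,U'$ are lifts of $X,X'$, respectively, then
\begin{equation}\label{eq:lifts}
a\,(p_{U'}-p_U)+b\,(p_{X'}-p_X)\in\fD_{n,r}.
\end{equation}
If $X$ is pointed, then some $u\perp e_m$ has positive inner product with
all columns of $U$. The vectors $u\pm\varepsilon e_m$, for small
$\varepsilon>0$, show that both $[U|{\pm e_m}]$ are pointed. Thus
\eqref{eq:lifts} lies in $\fD^0_{n,r}$ if $X$ and $X'$ are pointed.

\emph{Multiplication by $a$.} Given $U,U'\in\cV_{n-1,r}$, turn $U$ into $U'$
by replacing one row at a time. By (C), we may first perturb $U$ and $U'$ so
that all square submatrices of all the matrices in this sequence are
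non-singular; each of these determinants is a non-zero polynomial in the
entries. Two consecutive matrices are then lifts of the same $X$. Summing
\eqref{eq:lifts} over the steps gives $a\,(p_{U'}-p_U)\in\fD_{n,r}$.

If $U$ and $U'$ are pointed, use (C) to make both first rows equal to
$(1,\dots,1)$, and perturb and replace only the other rows. Then each $X$
contains this row and is pointed, so $a\,(p_{U'}-p_U)\in\fD^0_{n,r}$.

\emph{Multiplication by $b$.} Given $X,X'\in\cV_{n-1,r-1}$, append a generic
row to each. This gives lifts $U,U'$, which are pointed if $X,X'$ are. We
have just shown that the first term of \eqref{eq:lifts} lies in the required
space. Hence so does the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomials}]
We use induction on $n$. If $r=0$ or $r=n$, then $p_V$ does not depend on
$V$ and no monomial is admissible, so all four spaces are zero. Let $0<r<n$.

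\emph{Upper bounds.} Let $q\in\fD_{n,r}$. By \eqref{eq:derivatives} and
induction, $\partial_aq\in\fM_{n-1,r}$ and $\partial_bq\in\fM_{n-1,r-1}$.
By Observation~\ref{obs:adm}, every monomial of $q$ that is divisible by $a$
or $b$ is therefore admissible. By Lemma~\ref{lem:parity}(1), the monomial
$c^n$ occurs only if it is admissible. Hence $q\in\fM_{n,r}$.

If $q\in\fD^0_{n,r}$, then $\partial_aq\in\fM^0_{n-1,r}$, because deletions
of pointed configurations are pointed. So $q(a,c,c)$ does not depend on $a$.
It vanishes at $a=c$, since $p_V(c,c,c)=(2c)^n$ for every pointed $V$. Hence
$q\in\fM^0_{n,r}$.

\emph{Lower bounds.} Let $q\in\fM_{n,r}$. If $c^n$ occurs in $q$, then $n$
is even and $r$ is odd. We remove this term by subtracting a multiple of
$p_W-p_V\in\fD_{n,r}\subseteq\fM_{n,r}$, with $V,W$ from
Lemma~\ref{lem:parity}(2). So we may assume that
\[
q=a\,q_1(a,b,c)+b\,q_2(b,c).
\]
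By Observation~\ref{obs:adm}, $q_1\in\fM_{n-1,r}$ and $q_2\in\fM_{n-1,r-1}$.
Induction and Lemma~\ref{lem:lift} give $q\in\fD_{n,r}$.

Now let $q\in\fM^0_{n,r}$. If $r=1$, no admissible monomial contains $b$, so
$q=q(a,c,c)=0$. If $r>1$, we take $V$ and $W$ pointed, so that the
subtraction stays within $\fM^0_{n,r}$. Then
$a\,q_1(a,c,c)+c\,q_2(c,c)=0$. Setting $a=0$ shows that $q_2(c,c)=0$, and
hence $q_1(a,c,c)=0$. Thus $q_1\in\fM^0_{n-1,r}$ and
$q_2\in\fM^0_{n-1,r-1}$, and induction and Lemma~\ref{lem:lift} give
$q\in\fD^0_{n,r}$.
\end{proof}

\section{The Spaces Spanned by $g$-Matrices and $f^*$-Matrices}
\label{sec:g}

It remains to change the basis. The substitution
$(a,b,c)=(\frac{1+y}{2},\,x+\frac{1+y}{2},\,\frac{1-y}{2})$ gives
\begin{equation}\label{eq:subst}
a+c=1,\quad a-c=y,\quad b-a=x,\quad b+c=1+x,\quad b-c=x+y .
\end{equation}
It is injective on forms of degree $n$, because $a+c$, $a-c$, and $b-a$ are
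independent linear forms. It turns $p_V$ into $f_V$, and it turns the form
\[
P_g(a,b,c):=\sum_{j,k}g_{j,k}\,
\underbrace{(b-c)^j(b+c)^{r-j}}_{\beta_j}\,
\underbrace{(a-c)^k(a+c)^{n-r-k}}_{\alpha_k}
\]
into $T(g)$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:pointed}]
The $\beta_j$ are a basis of the space $B$ of forms of degree $r$ in $b,c$.
The $\alpha_k$ are a basis of the space $A$ of forms of degree $n-r$ in
$a,c$. Multiplication $B\otimes A\to\R[a,b,c]$ is injective, since it sends
the tensors $b^jc^{r-j}\otimes a^ic^{n-r-i}$ to distinct monomials. Hence
$g\mapsto P_g$ is injective, and so is $T$.

The reflection $c\mapsto-c$ exchanges $\beta_j$ with $\beta_{r-j}$, and
$\alpha_k$ with $\alpha_{n-r-k}$. So $g$ is skew iff
$\sum g_{j,k}\,\beta_j\otimes\alpha_k$ is odd in $c$ in each of the two
factors. Such tensors are spanned by the $b^jc^{r-j}\otimes a^ic^{n-r-i}$
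with $r-j$ and $n-r-i$ odd. Therefore $g\mapsto P_g$ maps the skew matrices
onto $\fM_{n,r}$. Since $P_g(a,c,c)=(2c)^r\sum_kg_{0,k}\alpha_k$, it maps
those with all $g_{0,k}=0$ onto $\fM^0_{n,r}$.

By Theorem~\ref{thm:monomials}, each difference $p_W-p_V$ thus equals $P_g$
for a unique $g$, which by \eqref{eq:subst} is $g(V\to W)$. The same theorem
shows that $\fG_{n,r}$ and $\fG^0_{n,r}$ are the stated spaces of matrices.
The descriptions of $\fF_{n,r}$ and $\fF^0_{n,r}$ follow from
$f(V)=f(V_0)+T(g(V_0\to V))$. Finally, the entries with $j<r/2$ and
$k<(n-r)/2$ are free coordinates on the skew matrices. There are
$\floor{\frac{r+1}{2}}\floor{\frac{n-r+1}{2}}$ of them, of which
$\floor{\frac{r-1}{2}}\floor{\frac{n-r+1}{2}}$ have $j\neq0$.
\end{proof}

For dependency patterns we also use Stiemke's theorem of the
alternative~\cite{St}: vectors $w_1,\dots,w_n$ have no linear dependency
with all coefficients positive iff there is a $u$ for which the numbers
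$\langle w_i,u\rangle$ are non-negative and not all zero. Applied to
$w_i=F_iv_i$ and combined with (B), it says that every $F\in\{\pm1\}^n$ lies
in exactly one of $\cF(V)$ and $\cF^*(V)$.

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $p^*_V$ be the total weight of $\cF^*(V)$. We show by induction on $n$
that
\[
E_V:=p^*_V(a,b,c)+p_V(b,a,c)
\]
is the same for all $V\in\cV_{n,r}$. This is clear for $n=r$, so let $n>r$.
The dependency patterns of $V$ with $i$th entry zero correspond to those of
$V\setminus v_i$, so $\partial_b\,p^*_V=\sum_ip^*_{V\setminus v_i}$.
Together with the first identity in \eqref{eq:derivatives}, this gives
$\partial_bE_V=\sum_iE_{V\setminus v_i}$, which does not depend on $V$ by
induction. At $b=a$, the value of $E_V$ is the total weight of $\{\pm1\}^n$,
namely $(2a)^n$. This proves the claim.

Consequently, $p^*_W-p^*_V=-P_g(b,a,c)$ for $g=g(V\to W)$. The substitution
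\eqref{eq:subst} turns $p^*_V$ into $f^*_V$, and $-P_g(b,a,c)$ into $S(g)$
for every $g$. So $S$ is injective and $f^*_W-f^*_V=S(g(V\to W))$. The
statements about the affine spans follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
A.~Andrzejak and E.~Welzl.
In between $k$-sets, $j$-facets, and $i$-faces: $(i,j)$-partitions.
\emph{Discrete Comput. Geom.} 29 (2003), 105--131.

\bibitem{Gr}
B.~Gr\"unbaum.
\emph{Convex Polytopes}. Second edition, Springer, 2003.

\bibitem{KL}
Y.~Kemper and J.~Lawrence.
The odd-even invariant and Hamiltonian circuits in tope graphs.
arXiv:1610.05039, 2016.

\bibitem{La}
J.~Lawrence.
Mutation polynomials and oriented matroids.
\emph{Discrete Comput. Geom.} 24 (2000). doi:10.1007/s004540010042.

\bibitem{La2}
J.~Lawrence.
The odd-even invariant of an oriented matroid. Cited after \cite{KL}.

\bibitem{LYP}
J.~Linhart, Y.~Yang, and M.~Philipp.
Arrangements of hemispheres and halfspaces.
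\emph{Discrete Math.} 223 (2000).

\bibitem{Mu}
K.~Mulmuley.
A generalization of Dehn--Sommerville relations to simple stratified spaces.
\emph{Discrete Comput. Geom.} 9 (1993).

\bibitem{St}
E.~Stiemke.
\"Uber positive L\"osungen homogener linearer Gleichungen.
\emph{Math. Ann.} 76 (1915), 340--342.

\bibitem{SW}
E.~Streltsova and U.~Wagner.
Linear relations between face numbers of levels in arrangements.
arXiv:2504.07752, 2025.

\bibitem{SW2}
E.~Streltsova and U.~Wagner.
Levels in arrangements: linear relations, the $g$-matrix, and applications
to crossing numbers. In \emph{SoCG 2025}, LIPIcs 332, Article 75.

\bibitem{We}
J.~G.~Wendel.
A problem in geometric probability.
\emph{Math. Scand.} 11 (1962), 109--111.

\end{thebibliography}
\end{document}
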